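# Equivariantly formal actions on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every connected Lie group $G$, the closed, connected subgroups $K$ whose left action on $G/K$ is equivariantly formal. For compact groups, to which the question reduces, this happens exactly when a count of reflections attains its upper bound. The maximal tori of such subgroups form open subsets of finitely many explicit linear families. We also show that the action is equivariantly formal as soon as its equivariant cohomology injects into that of the torus-fixed set. The proof rests on a characterization of reflection groups.

Acting groups of smaller rank behave very differently. The Koszul homology of any equidimensional rational subspace arrangement is the equivariant cohomology of a torus action on a homogeneous space.

## 1. Introduction

An action of a compact Lie group on a space $X$ is *equivariantly formal* when every rational cohomology class of $X$ extends over the Borel construction. The condition goes back to Borel [Bor60] and was named in [GKM98]. It makes the equivariant cohomology of a torus action inject into that of the fixed set, where it can be computed.

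On a homogeneous space $G/K$, no subgroup of $G$ of rank greater than $\operatorname{rk}K$ acts in this way, and a subgroup of equal rank can do so only if its maximal torus is conjugate into $K$. The critical case is therefore the action of $K$ itself. Following Carlson [Car19], we call $(G,K)$ **isotropy-formal** when this action is equivariantly formal.

Carlson asked which pairs are isotropy-formal. He reduced the question for connected Lie groups to the case of a torus in a compact group, and he answered it for circles. Carlson and He [CH22] answered it in corank one. We answer it for all groups and all ranks.

Let $K\le G$ be compact and connected, with maximal tori $S\le T$, and let $r=\dim S$. Write $\mathfrak s\le\mathfrak t$ for the rational forms of their Lie algebras, $W$ for the Weyl group of $G$, and $N=N_G(S)/Z_G(S)$. We use two invariants.

* A **mirror** is a hyperplane of $\mathfrak s$ fixed pointwise by a nontrivial element of $N$. We write $\nu$ for the number of mirrors.
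* Restrict to $\mathfrak s$ the $W$-invariant polynomials of degree at most $m+1$, and let $E_m\le\mathfrak s^*$ be the span of their differentials at a generic point. The **exponents** $m_1\le\dots\le m_r$ of $S$ in $G$ list each integer $m\geq 0$ with multiplicity $\dim E_m/E_{m-1}$.

**Theorem 1.1.** *One always has $\nu\le m_1+\dots+m_r$, and the following are equivalent.*

1. *The pair $(G,K)$ is isotropy-formal.*
2. *The restriction $H_S^*(G/K)\to H_S^*\big((G/K)^S\big)$ is injective.*
3. $\nu=m_1+\dots+m_r$.

A circle has exponent $1$ if it lies in the commutator subgroup of $G$, and exponent $0$ otherwise. So for $r=1$, condition (3) is Carlson's trichotomy. The implication (2) ⇒ (1) is false for general torus actions on closed manifolds [FP08], and it is the deepest part of the theorem.

We next list the tori that occur. By a **Weyl group** $(V,\Gamma)$ we mean a finite group $\Gamma$ generated by reflections of a rational vector space $V$, fixed vectors being allowed. Choose basic invariants $g_1,\dots,g_r$ for $\Gamma$. For each $j$, choose a **test vector** $u_j\in V\otimes\mathbb C$ at which $g_j$ is nonzero and the other $g_i$ vanish, and assign it the degree of $g_j$. Write $\mathfrak t=\mathfrak t_0\oplus\dots\oplus\mathfrak t_k$ according to the center and the simple factors of $G$.

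**Theorem 1.2.** *The pair $(G,K)$ is isotropy-formal if and only if $\mathfrak s$ is the image of a linear map $\phi=(\phi_0,\dots,\phi_k)\colon V\to\mathfrak t$, for some Weyl group $(V,\Gamma)$, with the following properties.*

* *(a) Each $\phi_i$ is as in Table 1.3.*
* *(b) For each $d$, the matrix $I_d=\big(f(\phi u)\big)$ has linearly independent columns. Its rows are indexed by the basic invariants $f$ of $W$ of degree $d$, and its columns by the test vectors $u$ of degree $d$.*

*Such a $\phi$ is injective and identifies $\Gamma$ with $N$. Two such maps give conjugate tori exactly when they differ by an isomorphism of Weyl groups and an element of $W$.*

**Table 1.3.** The components of $\phi$. In the first four rows, $\mu_1,\dots,\mu_n\in V^*$ are the standard coordinates of $\phi_i$, and $p_d=\sum_j\mu_j^d$.

| Factor | Condition on $\phi_i$ | Basic invariants pull back to |
|---|---|---|
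| center | each $\mu_j$ is fixed by $\Gamma$ | $\mu_1,\dots,\mu_n$ |
| $A_{n-1}$ | the multiset $\{\mu_j\}$ has sum zero and is a union of $\Gamma$-orbits | $p_2,p_3,\dots,p_n$ |
| $B_n$, $C_n$ | the multiset $\{\pm\mu_j\}$ is a union of $\Gamma$-orbits | $p_2,p_4,\dots,p_{2n}$ |
| $D_n$ | as for $B_n$, and $\mu_1\cdots\mu_n$ is fixed by $\Gamma$ | $p_2,p_4,\dots,p_{2n-2}$, $\mu_1\cdots\mu_n$ |
| exceptional | $\phi_i$ solves one of the linear systems $(*)$ below | $f\circ\phi_i$ |

**Remarks 1.4** (on reading the table). Let $s_1,\dots,s_\ell$ be reflections generating $\Gamma$, and let $v_a$ span the $(-1)$-eigenline of $s_a$. Choose for each $a$ a set $\Delta_a$, possibly empty, of mutually orthogonal roots of the factor. The associated system is
$$\phi_i(v_a)\in\operatorname{span}\Delta_a,\qquad \phi_i(V^{s_a})\perp\Delta_a\qquad(1\le a\le\ell).\tag{$*$}$$
This description is valid in every type. So for a given $G$, the maps $\phi$ range over Zariski-open subsets of finitely many vector spaces. Different choices of the $\Delta_a$ may give overlapping families, and we do not tabulate these choices up to conjugacy in the exceptional types.

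Put $\zeta=e^{2\pi i/d}$. For $\Gamma$ of type $A$, a test vector of degree $d$ is $(1,\zeta,\dots,\zeta^{d-1},0,\dots,0)$. For type $B$ one may take $(1,\zeta,\dots,\zeta^{d/2-1},0,\dots,0)$. The vectors for $B_m$ also serve for $D_m$, with the last assigned degree $m$. For a product, one takes the test vectors of the factors.

The question cannot be decided one simple factor at a time.

**Example 1.5.** The maximal torus of $\mathrm{SU}(3)^2$ in $\mathrm{SU}(6)$ has six mirrors and four distinct positive exponents, so it is not isotropy-formal. Now let $\Gamma=S_3\times S_3$ act on pairs $(x,y)$ of triples with sum zero. Map these to the Cartan algebra of $\mathrm{SU}(6)^2$ by
$$\phi_i(x,y)=(a_{i1}x,\,a_{i2}y),\qquad i=1,2,$$
where all $a_{ij}\neq0$. Both projections of the image are the torus just described. But $I_2$ and $I_3$ are proportional to $(a_{ij}^2)$ and $(a_{ij}^3)$, so the image is isotropy-formal whenever $a_{11}a_{22}\ne\pm a_{12}a_{21}$.

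The interaction between factors is nevertheless limited by the corank.

**Corollary 1.6.** *Let $(G,K)$ be isotropy-formal, with $G$ semisimple. Suppose $\mathfrak s$ does not split along any partition of the simple factors into two nonempty sets. Then $G$ has at most $\operatorname{rk}G-\operatorname{rk}K+1$ simple factors.*

These results cover all connected subgroups of $G$ of the same rank as $K$. For subgroups of smaller rank, the question contains a general problem of commutative algebra.

**Theorem 1.7.** *Let $A$ be a torus, and let $Y\subset\mathfrak a\oplus\mathbb Q^m$ be the union of the graphs of a nonempty finite set of homomorphisms $A\to\mathrm U(1)^m$. Then there are a product $G$ of unitary groups containing $A$ and a closed, connected $K\le G$ such that, as an $H^*(BA)$-module, $H_A^*(G/K)$ is the Koszul homology of a system of homogeneous generators of the ideal of $Y$.*

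This action is equivariantly formal exactly when $Y$ is strongly Cohen–Macaulay in the sense of Huneke [Hun82]. The next consequence shows that the equivalence of (1) and (2) in Theorem 1.1 does not extend to smaller tori.

**Corollary 1.8.** *Let $\Sigma$ be a closed, connected, oriented, triangulated manifold of dimension $r-1\ge1$. There is an action of an $r$-torus by translations on a compact homogeneous space with the following properties.*

1. *Restriction to the fixed set is injective.*
2. *The action is equivariantly formal if and only if $\Sigma$ is a rational homology sphere.*
3. *If $\Sigma$ is not such a sphere and $j>0$ is least with $H^j(\Sigma)\neq0$, the equivariant cohomology is a $j$th syzygy but not a $(j+1)$st.*

On a closed orientable manifold, equivariant cohomology is free once it is a syzygy of order at least $r/2$ [AFP14], and Franz's big polygon spaces show this is sharp [Fra15]. Taking $\Sigma=S^j\times S^{r-1-j}$, we find that every order $1\le j<r/2$ already occurs on a homogeneous space.

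Behind Theorem 1.1 lies the following counterpart to the Chevalley–Shephard–Todd theorem.

**Theorem 1.9.** *Let $V$ be a complex vector space and $\Gamma\le\mathrm{GL}(V)$ a finite group. The ring $\mathbb C[V]\otimes_{\mathbb C[V]^\Gamma}\mathbb C[V]$ is reduced if and only if $\Gamma$ is generated by pseudoreflections.*

Section 3 translates the problem into algebra. Section 4 treats isotropy actions and Section 5 smaller tori. Appendix A proves Theorem 1.9. Appendix B gives a necessary and sufficient condition for disconnected groups, which are only partly treated in [Car19].

## 2. Background

Cohomology is rational, and $H_K=H^*(BK)$. Degrees of invariants are polynomial degrees. Until Appendix B, the group $G$ is compact and connected. We fix a rational $W$-invariant inner product on $\mathfrak t$ and write
$$R=H_G=\mathbb Q[\mathfrak t]^W=\mathbb Q[f_1,\dots,f_n],\qquad P=H_S=\mathbb Q[\mathfrak s],\qquad B=\operatorname{im}(R\to P).$$
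The ring $P$ is finite over $B$. The group $N$ consists of the restrictions to $\mathfrak s$ of the elements of $W$ that preserve $\mathfrak s$ [Car19, Lem. 4.3], so $B\subseteq P^N$.

We use three standard results.

**Lemma 2.1** ([Bor60], [AP93]). *Let a torus $A$ act smoothly on a compact manifold $X$. The kernel of $H^*_A(X)\to H_A^*(X^A)$ is the torsion submodule. The action is equivariantly formal if and only if $H^*_A(X)$ is free over $H_A$, and if and only if its rank is $\dim H^*(X)$. A compact, connected group acts equivariantly formally if and only if its maximal torus does.*

**Lemma 2.2.** *Let $A\le G$ be a torus, possibly trivial, and let $K\le G$ be closed. If $K$ is connected, then as $H_A$-modules*
$$H_A^*(G/K)\cong\bigoplus_i\operatorname{Tor}_i^R(H_A,H_K).$$
*The right side is the Koszul homology of the elements $1\otimes f_j-f_j\otimes1$ of $H_A\otimes H_K$. For arbitrary $K$, the two sides have the same rank.*

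*Proof.* For connected $K$, this is the Cartan–Eschenburg–Kapovitch model [Esc92], [CF18, §3.1]. It shows that the Eilenberg–Moore spectral sequence of $BA\to BG\leftarrow BK_0$ collapses, where $K_0$ is the identity component. This is a spectral sequence of $H_A$-modules on which $\pi_0K$ acts. Taking invariants gives the last claim. ∎

**Lemma 2.3** (Chevalley, Shephard–Todd, Serre; [Bou68, Ch. V, §5]). *A positively graded polynomial ring that is finite over a graded subalgebra is free over it if and only if the subalgebra is polynomial. In characteristic zero, a finite linear group has polynomial invariants if and only if it is generated by pseudoreflections. In that case the Jacobian of the basic invariants is nonzero, and its degree is the number of pseudoreflections.*

### 2.1. Earlier work

Isotropy-formality is classical in equal rank. It also holds when $H^*G\to H^*K$ is surjective [Shi96], for symmetric and generalized symmetric pairs [Goe12], [GN16], and for $\mathbb Z_2\oplus\mathbb Z_2$-symmetric pairs [AK20]. Fok [Fok26] has recently given K-theoretic criteria and a new derivation of the corank-one classification for simple $G$. The closest general result to ours is the following, which refines work of Shiga and Takahashi.

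**Theorem 2.4** (Carlson–Fok [CF18]). *For connected $K$, the pair $(G,K)$ is isotropy-formal if and only if $B=P^N$ and $N$ is generated by reflections.*

We recover it in Section 3 by an argument that also applies to disconnected $K$. Condition (3) of Theorem 1.1 and Theorem 1.2 are deduced from it by classical invariant theory. Condition (2) needs Theorem 1.9 in addition.

Several ingredients have precedents. When $\mathfrak s$ is an intersection of root hyperplanes, Douglass and Röhrle [DR12] decide whether $B=P^N$ by comparing exponents of a different kind. The maps of Table 1.3 are rational versions of the admissible maps of Adams and Mahmud [AM76], and the entries of $I_d$ generalize Dynkin's indices.

The ring in Theorem 1.9 was studied by Watanabe [Wat76] in connection with the Cohen–Macaulay property. Finding torsion among antisymmetric tensors is a device familiar from Auslander's work [Aus61]. Corollary 1.8 uses the linkage of Peskine and Szpiro [PS74].

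## 3. Reductions

In this section $K$ is any closed subgroup of $G$, with maximal torus $S$. Thus $B\subseteq H_K\subseteq P$. Let $F\subseteq L$ be the fraction fields of $B$ and $P$.

### 3.1. The field of invariants

**Lemma 3.1.** *We have $F=L^N$.*

*Proof.* Since $F\subseteq L^N$, it suffices to show $[L:F]=|N|$. This degree is the cardinality of a generic fiber of the map from $\mathfrak s_{\mathbb C}$ onto its image in $\mathfrak t_{\mathbb C}/W$. The fiber through $x$ is $Wx\cap\mathfrak s_{\mathbb C}$. For $x$ outside finitely many proper subspaces, $wx\in\mathfrak s_{\mathbb C}$ forces $w\mathfrak s=\mathfrak s$, and the stabilizer of $x$ in $N$ is trivial. The fiber is then a free $N$-orbit. ∎

### 3.2. Betti numbers

Let $\mathfrak p=\ker(R\to B)$, a prime of height $c=n-r$. The ring $B$ is a complete intersection exactly when $\mathfrak p$ is generated by $c$ elements.

**Proposition 3.2.** *The action of $S$ on $G/K$ is equivariantly formal if and only if $B$ is a complete intersection and $H_K$ is a free $B$-module.*

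*Proof.* Let $\rho$ be the rank of $H_K$ over $B$, and let $\beta_i$ be the ranks in its minimal graded free resolution over $R$. By Lemma 2.2, $\dim H^*(G/K)=\sum\beta_i$.

The ring $R_{\mathfrak p}$ is regular of dimension $c$ with residue field $F$, and $(H_K)_{\mathfrak p}\cong F^\rho$. Hence
$$L\otimes_P\operatorname{Tor}^R_i(P,H_K)=\operatorname{Tor}_i^R(L,H_K)\cong L\otimes_F\operatorname{Tor}_i^{R_{\mathfrak p}}(F,F^\rho)$$
has dimension $\binom ci\rho$. It can also be computed from the minimal resolution, so $\beta_i\ge\binom ci\rho$. By Lemmas 2.1 and 2.2, the action is equivariantly formal exactly when equality holds for all $i$.

Suppose equality holds. Since $\beta_0=\rho$, there is a surjection $B^\rho\to H_K$. Its kernel is torsion-free of rank zero, so $H_K$ is free over $B$. Then $\beta_1=c\rho$ says that $\mathfrak p$ has $c$ generators.

Conversely, under the stated conditions the minimal resolution is a sum of $\rho$ Koszul complexes on $c$ elements, so equality holds. ∎

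**Corollary 3.3.** *For connected $K$, the pair $(G,K)$ is isotropy-formal if and only if $B$ is a polynomial ring. In that case $B=P^N$ and $N$ is generated by reflections.*

*Proof.* Since $H_K$ is polynomial, it is free over $B$ exactly when $B$ is polynomial, and a polynomial ring is a complete intersection. Such a $B$ is integrally closed. As $P^N$ is integral over $B$ and has the same fraction field, the two are equal. Lemma 2.3 gives the last claim. ∎

## 4. Isotropy of arbitrary rank

Now let $K$ be connected.

### 4.1. Restriction to the fixed set

*Proof of (1) ⇔ (2) in Theorem 1.1.* By Lemma 2.1, condition (2) says that $H_S^*(G/K)$ is torsion-free over $P$. So (1) implies (2).

Assume (2). By Lemma 2.2, the summand $P\otimes_BH_K$ is torsion-free. Since $P$ is free over $H_K$, the left $P$-module $P\otimes_BP$ is a sum of copies of this summand. It is therefore torsion-free, and it embeds in $L\otimes_BP=L\otimes_FL$. By Lemma 3.1 and Galois theory, this says that the map
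$$P\otimes_BP\longrightarrow\prod_{\gamma\in N}P,\qquad a\otimes b\longmapsto(a\cdot\gamma b)_\gamma$$
is injective.

For $g\in P^N$, the element $g\otimes1-1\otimes g$ maps to zero and hence vanishes. Thus $P\otimes_BP=P\otimes_{P^N}P$. Killing the elements of positive degree in the left factor gives $B_+P=P^N_+P$. Averaging over $N$ gives $B_+P^N=P^N_+$, so $B=P^N$ by the graded Nakayama lemma.

The displayed map stays injective over $\mathbb C$, so the complexification of $P\otimes_{P^N}P$ is reduced. By Theorem 1.9, $N$ is generated by reflections. Hence $B$ is polynomial, and Corollary 3.3 gives (1). ∎

### 4.2. Counting mirrors

*Proof of the rest of Theorem 1.1.* The differential of an invariant is a combination of the differentials of the basic invariants of no greater degree. So $E_m$ is spanned by differentials of the $f_j|_{\mathfrak s}$. For large $m$ it is all of $\mathfrak s^*$, because $P$ is finite over $B$. Choosing a basis greedily shows that $\sum m_j$ is the least degree of a nonzero Jacobian $\operatorname{Jac}(b_1,\dots,b_r)$ with the $b_i$ among the $f_j|_{\mathfrak s}$. Fix $b_1,\dots,b_r$ attaining this minimum.

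Let $N'\le N$ be generated by the $\nu$ reflections, and let $g_1,\dots,g_r$ be its basic invariants. Each $b_i$ is a polynomial in the $g_j$, and
$$\operatorname{Jac}(b)=\det(\partial b_i/\partial g_j)\cdot\operatorname{Jac}(g).$$
The last factor has degree $\nu$, so $\nu\le\sum m_j$.

If equality holds, the determinant is a nonzero constant. The linear parts of the $b_i$ in the variables $g_j$ are then independent, so the $b_i$ generate $P^{N'}$. As $B\subseteq P^{N'}$, the ring $B=P^{N'}$ is polynomial, and (1) follows.

Conversely, assume (1). A minimal generating set for $B$ chosen from the $f_j|_{\mathfrak s}$ is then a system of basic invariants for $N$. Its Jacobian has degree $\nu$, so $\sum m_j\le\nu$. ∎

**Remark 4.1.** A rational hyperplane $\mathfrak h<\mathfrak s$ is a mirror exactly when some element of $Z_G(\mathfrak h)$ inverts the circle in $S$ orthogonal to $\mathfrak h$. So mirrors can be recognized from the classification of reflected circles in [Car19].

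### 4.3. Classification of isotropy-formal tori

The equivalence of the first two conditions below is essentially due to Adams and Mahmud.

**Lemma 4.2.** *For a Weyl group $(V,\Gamma)$ and a linear map $\phi\colon V\to\mathfrak t$, the following are equivalent.*

1. $\phi^*R\subseteq\mathbb Q[V]^\Gamma$.
2. *There is a homomorphism $\sigma\colon\Gamma\to W$ with $\sigma(\gamma)\phi=\phi\gamma$ for all $\gamma$.*
3. *The map $\phi$ satisfies $(*)$ for some sets $\Delta_a$ of mutually orthogonal roots.*

*Proof.* Assume (1) and fix $\gamma$. Invariants separate orbits, so $V$ is the union of the subspaces $\ker(\phi\gamma-w\phi)$ for $w\in W$. One of these must be all of $V$.

The elements $w$ with $w\phi=\phi\gamma$ form a coset of the pointwise stabilizer of $\phi(V)$. That stabilizer is the Weyl group of the system $\Phi_0$ of roots orthogonal to $\phi(V)$ [Bou68, Ch. V, §3.3]. Each $w$ in the coset preserves $\phi(V)$ and so permutes $\Phi_0$. Thus exactly one of them preserves a fixed positive system in $\Phi_0$. Call it $\sigma(\gamma)$. By uniqueness, $\sigma$ is a homomorphism.

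Assume (2). An element of $W$ of order at most two is a product of reflections in mutually orthogonal roots [Crt72, Lem. 5]. Let $\Delta_a$ be such a set of roots for $\sigma(s_a)$. The equation $\sigma(s_a)\phi=\phi s_a$ says that $\phi$ respects the eigenspaces for $-1$ and $+1$, which is $(*)$.

Assume (3). The product $w_a$ of the reflections in $\Delta_a$ satisfies $w_a\phi=\phi s_a$. So each $s_a$ fixes $\phi^*R$ pointwise, which gives (1). ∎

*Proof of Theorem 1.2.* We first show that (a) is equivalent to $\phi^*R\subseteq\mathbb Q[V]^\Gamma$. This can be checked one factor at a time. It is clear for the center, and Lemma 4.2 proves it for the exceptional factors. In type $A$, the containment says that $\Gamma$ fixes $\prod(t-\mu_j)$. In types $B$ and $C$ it says that $\Gamma$ fixes $\prod(t^2-\mu_j^2)$, and in type $D$ that it also fixes $\mu_1\cdots\mu_n$. Unique factorization gives the rows of the table.

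Assume (a). If $h$ is a $\Gamma$-invariant of the same degree as $g_j$, then $h(u_j)/g_j(u_j)$ is the coefficient of $g_j$ in its expression through the basic invariants. Up to scaling its columns, $I_d$ is therefore the matrix of the map that $\phi^*$ induces on indecomposables of degree $d$. So (a) and (b) together say exactly that
$$\phi^*R=\mathbb Q[V]^\Gamma .$$

If this holds, all $\Gamma$-invariants of positive degree vanish on $\ker\phi$, so $\phi$ is injective. For the image of $\phi$, the ring $B\cong\mathbb Q[V]^\Gamma$ is polynomial. By Corollary 3.3, the pair is isotropy-formal, and $\Gamma$ and $N$ have the same invariants and so coincide. Conversely, if the pair is isotropy-formal, Corollary 3.3 lets us take $(V,\Gamma)=(\mathfrak s,N)$.

The final assertion holds because subtori of $T$ that are conjugate in $G$ are conjugate under $W$. ∎

*Proof of Corollary 1.6.* The matrix $I_1$ has no rows, so $V^\Gamma=0$. Thus $V$ is a sum of pairwise nonisomorphic irreducible $\Gamma$-modules $V_1,\dots,V_l$. By Lemma 4.2, each $\ker\phi_i$ is $\Gamma$-stable and hence is a sum of some of the $V_j$.

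Form a bipartite graph by joining the factor $i$ to $j$ when $\phi_i(V_j)\neq0$. Then $\dim\mathfrak t_i\ge\sum_{j\sim i}\dim V_j$. By hypothesis the graph is connected, so it has at least $k+l-1$ edges. If $e_j\geq 1$ is the valence of $j$, then
$$\operatorname{rk}G-\operatorname{rk}K\ \ge\ \sum_j(e_j-1)\dim V_j\ \ge\ \sum_j e_j-l\ \ge\ k-1.\qquad∎$$

The diagonal circle in $\mathrm{SU}(2)^k$ attains the bound.

## 5. Tori of smaller rank

### 5.1. Realizing arrangements

The spaces we construct are frame bundles over products of projective spaces.

*Proof of Theorem 1.7.* Let $Z$ be the given set of homomorphisms $z=(z_1,\dots,z_m)$, and let $q=|Z|$. Put $Q=A\times\mathrm U(1)^m$, so that $H_Q=H_A[y_1,\dots,y_m]$. Let $I\subset H_Q$ be the ideal of $Y$.

Consider the ideal of elements of the rational representation ring of $Q$ that vanish on the graph of every $z\in Z$. Choose virtual representations $\xi_1,\dots,\xi_e$ generating it. They have virtual dimension zero, and every component $\operatorname{ch}_d\xi_j$ of their Chern characters lies in $I$.

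The Chern character identifies the completions of the rational representation ring and of $H_Q$ at their augmentation ideals. It matches the ideal of a subtorus with that of its Lie algebra. Completion is flat, so it commutes with finite intersections of ideals. Hence the series $\operatorname{ch}\xi_j$ generate the completion of $I$. Taking homogeneous components, we find a $D$ such that the $\operatorname{ch}_d\xi_j$ with $1\le d\le D$ generate $I$.

Now set
$$G_1=A\times\mathrm U(q)^m,\qquad K=A\times\big(\mathrm U(1)\times\mathrm U(q-1)\big)^m .$$
Embed $A$ in $G_1$ by the identity and the representations $\bigoplus_{z\in Z}z_i$ for $1\le i\le m$. Pull the $\xi_j$ back along the projection $K\to Q$.

Every representation of $K$ is contained in the restriction of one of $G_1$. We can therefore choose representations $\sigma_j$ of $G_1$, of dimensions $n_j\ge D$, such that $\rho_j=\sigma_j|_K+\xi_j$ is an actual representation of $K$. Let
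$$G=G_1\times\mathrm U(n_1)\times\dots\times\mathrm U(n_e).$$
Embed $K$ in $G$ by its inclusion in $G_1$ and the $\rho_j$. Embed $A$ by its inclusion in $G_1$ and the $\sigma_j|_A$.

Apply Lemma 2.2, using $\operatorname{ch}_1,\dots,\operatorname{ch}_{n_j}$ as the basic invariants of $\mathrm U(n_j)$. Since $H_K$ is free over $H_{G_1}$, the elements coming from $G_1$ form a regular sequence. By the projective bundle formula, the quotient by this sequence is
$$H_A\otimes_{H_{G_1}}H_K=H_Q/(h_1,\dots,h_m),\qquad h_i=\prod_{z\in Z}(y_i-z_i)\in I.$$
In this ring, the two restrictions of $\sigma_j$ have the same Chern character. So the remaining elements become the $\operatorname{ch}_d\xi_j$ for $1\le d\le n_j$. The $h_i$ form a regular sequence in $H_Q$. Hence $H_A^*(G/K)$ is the Koszul homology over $H_Q$ of the $h_i$ together with these $\operatorname{ch}_d\xi_j$, and these elements generate $I$. ∎

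Any finite union of $r$-dimensional subspaces of $\mathbb Q^m$ can be put in the form required by the theorem. A generic linear map $\mathbb Q^m\to\mathfrak a=\mathbb Q^r$ restricts to an isomorphism on each subspace, and after rescaling this map the inverses are integral.

### 5.2. Syzygies

Let $\mathbb Q[\Sigma]$ be the Stanley–Reisner ring of the manifold in Corollary 1.8. It is the coordinate ring of a union of coordinate $r$-planes, so we may present it by a set $Z'$ of homomorphisms $A\to\mathrm U(1)^m$. Write $M^\vee=\operatorname{Hom}_{H_A}(M,H_A)$. We ignore degree shifts and use the following facts.

* The ring $\mathbb Q[\Sigma]$ is Cohen–Macaulay away from the origin. For $i<r-1$, its local cohomology at the origin is $H^{i+1}_{\mathfrak m}(\mathbb Q[\Sigma])\cong\widetilde H^i(\Sigma)$ (Hochster, Reisner, Schenzel; [Sta96, §§II.4, II.8]).
* Since $\Sigma$ is closed, connected, and orientable, the canonical module $\mathbb Q[\Sigma]^\vee$ is isomorphic to $\mathbb Q[\Sigma]$ as a $\mathbb Q[\Sigma]$-module [Grä84].

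*Proof of Corollary 1.8.* Choose finite sets $\Lambda_i$ of characters of $A$ such that $Z_0=\prod_i\Lambda_i$ properly contains $Z'$. The ring
$$C=H_Q\Big/\Big(\prod_{\lambda\in\Lambda_i}(y_i-\lambda):1\le i\le m\Big)$$
is free over $H_A$, and $C^\vee\cong C$ as $C$-modules. It is generically reduced, hence reduced, so it is the coordinate ring of the arrangement defined by $Z_0$.

Let $J'$ and $J$ be the ideals in $C$ of the arrangements defined by $Z'$ and by $Z=Z_0\smallsetminus Z'$. Each is the annihilator of the other. Therefore
$$J=\operatorname{Hom}_C(C/J',C)\cong\mathbb Q[\Sigma]^\vee\cong\mathbb Q[\Sigma],$$
so $J$ is generated by a single homogeneous element. The Koszul homology of this element on $C$ is $C/J\oplus J'$.

Apply Theorem 1.7 to $Z$. Redundant generators change Koszul homology only by tensoring it with an exterior algebra. So it suffices to examine the $H_A$-module $C/J\oplus J'$. Both summands are torsion-free: the first is the coordinate ring of a union of graphs, and the second lies in $C$. This proves (1).

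There are exact sequences
$$0\to J'\to C\to\mathbb Q[\Sigma]\to0,\qquad 0\to\mathbb Q[\Sigma]\to C\to C/J\to0,$$
and the injection in the second is dual to the surjection in the first. Wherever $\mathbb Q[\Sigma]$ is locally free over $H_A$, both sequences split locally. So $C/J$ and $J'$ are locally free away from the origin, and they are free if $\Sigma$ is a rational homology sphere.

Otherwise $\mathbb Q[\Sigma]$ has depth $j+1<r$. The sequences then show that $C/J$ has depth $j$ and $J'$ has depth $j+2$. A module that is locally free away from the origin and has depth $j<r$ is a $j$th syzygy but not a $(j+1)$st [AFP14, §2]. This proves (2) and (3). ∎

## Appendix A. The fiber square of a finite quotient

Write $D(\Gamma,V)=\mathbb C[V]\otimes_{\mathbb C[V]^\Gamma}\mathbb C[V]$. The points of its spectrum $V\times_{V/\Gamma}V$ form the union of the graphs of the elements of $\Gamma$. So $D(\Gamma,V)$ is reduced exactly when the restriction to these graphs,
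$$D(\Gamma,V)\longrightarrow\prod_{\Gamma}\mathbb C[V],$$
is injective. By Galois theory, this map becomes an isomorphism over the fraction field of $\mathbb C[V]^\Gamma$. Hence $D(\Gamma,V)$ is reduced exactly when it is torsion-free over $\mathbb C[V]^\Gamma$.

We need one result from finite group theory.

**Theorem A.1** (Zassenhaus; [Wol11, §6.2]). *A nontrivial finite perfect group that acts linearly on $V\neq0$ and freely on $V\smallsetminus\{0\}$ is isomorphic to the binary icosahedral group $\mathrm{SL}_2(\mathbb F_5)$.*

*Proof of Theorem 1.9.* If $\Gamma$ is generated by pseudoreflections, then $D(\Gamma,V)$ is free over $\mathbb C[V]^\Gamma$ and hence reduced. For the converse, take a counterexample with $|\Gamma|$ least. Thus $D(\Gamma,V)$ is reduced and $\mathbb C[V]^\Gamma$ is not polynomial.

*Step 1: subrepresentations.* If $V_1\le V$ is a subrepresentation, the inclusion and an equivariant projection make $D(\Gamma,V_1)$ a retract of $D(\Gamma,V)$. So it is reduced. In particular, we may assume $V^\Gamma=0$.

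*Step 2: $\Gamma$ contains no pseudoreflection.* Let $\Gamma'$ be the normal subgroup generated by the pseudoreflections. Choosing a $\Gamma$-stable graded space of basic invariants for $\Gamma'$, write $\mathbb C[V]^{\Gamma'}=\mathbb C[U]$. Here $U$ is a faithful representation of $\Gamma/\Gamma'$, and
$$D(\Gamma,V)=\mathbb C[V]\otimes_{\mathbb C[U]}D(\Gamma/\Gamma',U)\otimes_{\mathbb C[U]}\mathbb C[V].$$
Since $\mathbb C[V]$ is free over $\mathbb C[U]$, the middle factor is a subring and so is reduced. If $\Gamma'\neq1$, minimality makes $\mathbb C[U]^{\Gamma/\Gamma'}=\mathbb C[V]^\Gamma$ polynomial, a contradiction. So $\Gamma'=1$, and in particular $\dim V\ge2$.

*Step 3: $\Gamma$ acts freely on $V\smallsetminus\{0\}$.* The stabilizer $\Gamma_v$ of a vector $v\neq0$ is a proper subgroup. The map $V/\Gamma_v\to V/\Gamma$ is étale at the image of $v$, so its diagonal is an open immersion there. By base change,
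$$V\times_{V/\Gamma_v}V\longrightarrow V\times_{V/\Gamma}V$$
is a local isomorphism at $(v,v)$. Translation by $v$ commutes with $\Gamma_v$, so $D(\Gamma_v,V)$ is reduced at the origin. Being graded, it is reduced. By minimality, $\Gamma_v$ is generated by pseudoreflections, so it is trivial by Step 2.

*Step 4: $\Gamma$ is perfect.* Let $\chi\colon\Gamma\to\mathbb C^\times$ be a character, and let $M\subset\mathbb C[V]$ be the corresponding module of semi-invariants. It is a direct summand of rank one over $\mathbb C[V]^\Gamma$. Its exterior square has rank zero and is a direct summand of $M\otimes M$, hence of the torsion-free module $D(\Gamma,V)$. Therefore $\Lambda^2M=0$. Reducing modulo the invariants of positive degree shows that $M$ has a single homogeneous generator $f$.

For $v\neq0$, choose a polynomial equal to $1$ at $v$ and to $0$ on the rest of the orbit. The orbit is free, so the $\chi$-component of this polynomial is nonzero at $v$. Thus $f$ has no zero away from the origin. Since $\dim V\geq2$, it is constant, and $\chi=1$.

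*Step 5: the binary icosahedral group.* By Theorem A.1, $\Gamma\cong\mathrm{SL}_2(\mathbb F_5)$. Its faithful irreducible representations are two of dimension two, together with $\operatorname{Sym}^3\mathbb C^2$ and $\operatorname{Sym}^5\mathbb C^2$. In the last two, an element of order three fixes a nonzero vector. By Steps 1 and 3, we may therefore assume $\dim V=2$.

The invariants are then generated by Klein's forms of degrees $12$, $20$, and $30$. So $D(\Gamma,V)$ is the quotient of a polynomial ring in four variables by three forms of these degrees. Its dimension in degree $30$ is at least
$$\binom{33}{3}-\binom{21}{3}-\binom{13}{3}-1=3839 .$$
But $\prod_\Gamma\mathbb C[V]$ has dimension $120\cdot31=3720$ in degree $30$. The restriction to the graphs is not injective, a contradiction. ∎

## Appendix B. Disconnected groups

Let $K\le G$ be arbitrary compact Lie groups, with identity components $K_0$ and $G_0$. Let $S$ be a maximal torus of $K$, and let $B$ be the image of $H_{G_0}\to H_S$.

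**Theorem B.1.** *The pair $(G,K)$ is isotropy-formal if and only if all of the following hold.*

1. *The normalizer $N_G(S)$ meets every component of $G$.*
2. *The group $K$ acts trivially on $H^*(G/K)$.*
3. *The ring $B$ is a complete intersection, and $H_{K\cap G_0}$ is free over it.*

*The first two conditions are automatic when $G$ is connected.*

*Proof.* We have $H_K^*(G/K)=H_{K_0}^*(G/K)^{\pi_0K}$. By averaging, $K$ acts equivariantly formally exactly when (2) holds and $K_0$ does so. By Lemma 2.1 we may replace $K_0$ with $S$.

The component of $G/K$ through $gK$ is $G_0/(G_0\cap gKg^{-1})$. If $S$ acts equivariantly formally on it, then $S$ has a fixed point there. So $S$ is $G_0$-conjugate to $gSg^{-1}$, which means $g\in G_0N_G(S)$. This shows that (1) is necessary.

Given (1), left translation by elements of $N_G(S)$ identifies the $S$-actions on all components, up to automorphisms of $S$. Proposition 3.2, applied to $G_0/(K\cap G_0)$, shows that these actions are equivariantly formal exactly when (3) holds. Finally, translations by a connected group act trivially on cohomology. ∎

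**Example B.2.** Reflections need not appear when $K$ is disconnected. Let $G=\mathrm{Sp}(1)^3$ and $S=\{(a,b,c)\in\mathrm U(1)^3:abc=1\}$, and let $K$ be generated by $S$ and $(j,j,j)$. Then
$$H_K=\mathbb Q[x,y]^{\{\pm1\}}=\mathbb Q[x^2,y^2,(x+y)^2]=B.$$
This ring is a hypersurface but is not polynomial. So $(G,K)$ is isotropy-formal, while $(G,K_0)$ is not.
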